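\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cV}{\mathcal V}
\newcommand{\bL}{\mathbf L}\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}\newcommand{\bW}{\mathbf W}
\newcommand{\BQ}{\mathrm{BQ}}\newcommand{\id}{\mathrm{id}}
\newcommand{\pa}{\partial}
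\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Stratified surgery and analysis without the Cheeger condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albin and Piazza mapped the Browder--Quinn surgery sequence of a Cheeger space to the analytic surgery sequence of Higson and Roe, after inverting $2$. We show that, on an arbitrary smoothly stratified space, every Witt class of self-dual constructible complexes defines such a map with integer coefficients. There is a map extending the higher signature of the regular part as soon as one Witt class on the singular set vanishes. This condition is strictly weaker than Cheeger's. When the fundamental groups are finite, we prove that away from $2$ the Witt groups are dual to the Browder--Quinn L-groups, and we deduce that the condition is also necessary.
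\end{abstract}

\maketitle

\section{Introduction}

The surgery exact sequence describes the manifolds homotopy equivalent to a given manifold $X$ in terms of bundle theory and the L-groups of $\Gamma=\pi_1X$. Higson and Roe \cite{HR05} showed that, once $2$ is inverted, signatures carry it to the K-theory sequence of the extension
\[
0\to C^*(X_\Gamma)^\Gamma\to D^*(X_\Gamma)^\Gamma\to D^*(X_\Gamma)^\Gamma/C^*(X_\Gamma)^\Gamma\to0,
\]
where $X_\Gamma$ is the universal cover. Piazza and Schick \cite{PS16} gave an index-theoretic construction. For topological manifolds, Weinberger, Xie and Yu \cite{WXY} obtained a diagram with integer coefficients, with a factor of $2$ in one square.

Stratified spaces have a surgery sequence due to Browder and Quinn \cite{BQ}. Albin and Piazza \cite{AP} mapped it to the Higson--Roe sequence tensored with $\Z[\frac12]$ when $X$ is a \emph{Cheeger space}, that is, when the signature operator admits self-dual ideal boundary conditions along the singular strata. In this paper we remove the inversion of $2$, weaken the Cheeger condition, and show that for finite fundamental groups the new condition is sharp.

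Let $W_n(X)$ be the Witt group of $n$-dimensional self-dual complexes of real sheaves on $X$ that are constructible with respect to the given stratification.

\begin{theorem}\label{thm:main}
Let $X$ be a compact connected smoothly stratified space with fundamental group $\Gamma$. Every $w\in W_n(X)$ determines a commutative diagram
\begin{equation}\label{eq:main}
\begin{CD}
L_{\BQ}(X\times I) @>>> S_{\BQ}(X) @>{\eta}>> N_{\BQ}(X) @>{\theta}>> L_{\BQ}(X)\\
@V{\Ind_w}VV @V{\rho_w}VV @V{\beta_w}VV @VV{\kappa_n\Ind_w}V\\
K_{n+1}(C^*_r\Gamma) @>{\iota}>> K_{n+1}(D^*(X_\Gamma)^\Gamma) @>>> K_n(X) @>>> K_n(C^*_r\Gamma)
\end{CD}
\end{equation}
in which no prime is inverted. The maps $\Ind_w$ are homomorphisms, and all vertical maps are additive in $w$. The universal constant $\kappa_n$ is $\pm1$ for $n$ even and $\pm2$ for $n$ odd.
\end{theorem}

The first upper arrow is an action, so the first square means $\rho_w(\alpha\cdot f)-\rho_w(f)=\iota\Ind_w(\alpha)$.

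Now let $X$ be an oriented $m$-dimensional pseudomanifold, with regular part $U$ and singular set $\Sigma$. The constant sheaf defines a class $[U]\in W_m(U)$, and there is an exact sequence
\[
W_m(X)\to W_m(U)\xrightarrow{\ \pa\ }W_{m-1}(\Sigma).
\]
We call a lift of $[U]$ to $W_m(X)$ a \emph{fundamental class}. The obstruction to its existence is
\[
o(X)=\pa[U]\in W_{m-1}(\Sigma),
\]
the Witt class of the complex of link cohomologies.

Throughout, $\Lambda$ is a ring with $\Z[\frac12]\subseteq\Lambda\subseteq\Q$. Consider a commutative diagram of the shape \eqref{eq:main} with $n=m$, whose lower row is integral or tensored with $\Lambda$. We call it \emph{normalized} if its two outer vertical maps are homomorphisms which, on surgery problems over the manifold $U$, are the usual higher signature times $\pm1$ or $\pm2$.

\begin{corollary}\label{cor:main}
If $o(X)=0$, then $X$ has a normalized diagram with integer coefficients. If $o(X)$ vanishes in $W_{m-1}(\Sigma)\otimes\Lambda$, then $X$ has one over $\Lambda$.

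On a Cheeger space every self-dual mezzoperversity defines a fundamental class $w$. After inverting $2$, the map $\beta_w$ is a unit multiple of the map $\beta$ of \cite{AP}.
\end{corollary}

There are spaces with $o(X)=0$ that are not Cheeger spaces; see \S\ref{sec:further}. It is natural to ask whether every oriented pseudomanifold has a normalized diagram. This is false, and the exact answer rests on a duality theorem.

\begin{theorem}\label{thm:duality}
Let $X$ be a compact smoothly stratified space whose strata are orientable, have dimension at least $6$, and have finite fundamental groups. For every $k\ge0$, signatures with coefficients in self-dual complexes define a surjection
\[
W_{-k}(X)\otimes\Lambda\longrightarrow\Hom(L_{\BQ}(X\times I^k),\Lambda)
\]
whose kernel is the torsion subgroup. For $\Lambda=\Q$ it is an isomorphism.
\end{theorem}

\begin{theorem}\label{thm:criterion}
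Let $X$ be a compact connected oriented $m$-dimensional pseudomanifold with orientable strata and amenable fundamental group. Assume that the singular strata have finite fundamental groups and, unless $\Lambda=\Q$, that the regular strata do too. The following are equivalent.
\begin{enumerate}
\item[(i)] The class $o(X)$ vanishes in $W_{m-1}(\Sigma)\otimes\Lambda$.
\item[(ii)] For every closed connected oriented manifold $N$, the space $X\times N$ has a normalized diagram over $\Lambda$.
\item[(iii)] For some $j\ge6$ with $m+j\equiv0\pmod 4$, the space $X\times S^j$ has one.
\end{enumerate}
If $m\equiv0$ or $3\pmod4$ and all strata have dimension at least $6$, these conditions are also equivalent to the existence of a normalized diagram over $\Lambda$ for $X$ itself.
\end{theorem}

The sphere puts the strata in the range of surgery theory and makes the signature visible. For the coefficients $\Z[\frac12]$ of \cite{AP}, condition (i) says that the order of $o(X)$ is a power of $2$.

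There are two limitations. When the singular strata have infinite fundamental groups, (i) is still sufficient, but (iii) no longer implies it, and we do not have an exact criterion. Also, our classes are signatures of Poincar\'e complexes, as in \cite{HR05}. We identify $\beta_w$ using the signature operator, but we do not compare $\rho_w$ and $\Ind_w$ with the classes defined in \cite{AP} by Hilsum--Skandalis perturbations.

Several of the ideas have earlier sources. That self-dual sheaves define L-homology classes goes back to Cappell, Shaneson and Weinberger \cite{CSW}, and we use the formulation of Woolf \cite{Wo}. Cappell and Weinberger used intersection complexes to split stratified surgery groups of certain spaces with simply connected links \cite{CW}, \cite[\S12.4]{We}; this is the closest antecedent of Theorem \ref{thm:duality}. Assembly maps in L- and K-theory are compared in \cite{LN,LNS}, and our comparison uses the colimit description of assembly from \cite{WW}. For isolated conical points, Liu \cite{Liu} has determined when the K-homology signature class extends over the singular set.

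Section \ref{sec:BQ} recalls Browder--Quinn surgery and the Witt groups. Section \ref{sec:classes} attaches algebraic classes to surgery cycles, and Section \ref{sec:K} carries these classes to K-theory. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:mapping}, and Theorems \ref{thm:duality} and \ref{thm:criterion} in Section \ref{sec:duality}. Section \ref{sec:further} contains examples.

\subsection*{Notation}
All sheaf functors are derived, and $\omega_X$ is the dualizing complex of $X$. Spectra are written in boldface. Modules are finitely generated and projective unless stated otherwise.

\section{Browder--Quinn surgery and self-dual complexes}\label{sec:BQ}

\subsection{Transverse maps}
Stratified spaces are Thom--Mather spaces with finitely many strata, which we take to be connected. Boundaries are collared, and corners are rounded when convenient. Compact stratified spaces are triangulable \cite{Ve}.

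A map $u:Y\to X$ is \emph{transverse} if it sends strata smoothly to strata and the tubular neighborhoods of $Y$ are pulled back from those of $X$. Near an interior point it has the form
\begin{equation}\label{eq:local}
u_0\times\id:\R^{s+k}\times cZ\longrightarrow\R^s\times cZ,
\end{equation}
where $cZ$ is the open cone on the link. We call $k$ the \emph{relative dimension}. The relative orientations of the Euclidean factors form a local system on $Y$, and $u$ is \emph{oriented} if this system is trivialized. This is the sense in which the maps of Browder--Quinn theory preserve orientation.

A \emph{BQ-equivalence} is an oriented transverse map of degree one which has a homotopy inverse through stratum preserving maps and homotopies \cite[\S2.3]{AP}.

\subsection{Surgery definitions}
We follow \cite[\S2]{AP}. Let $V$ be a locally closed union of strata of a compact stratified space $X$ without boundary. A \emph{cycle} of relative dimension $k$ over $V$ is a diagram
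\[
c=\big((M,\pa M)\xrightarrow{\ \phi\ }(Y,\pa Y)\xrightarrow{\ u\ }V\big).
\]
Here $M$ and $Y$ are compact, and $u$ is oriented and transverse of relative dimension $k$. The map $\phi$ is oriented, transverse, and a degree one normal map on each stratum, and $\pa\phi$ is a BQ-equivalence. A \emph{null-bordism} of $c$ is a similar map of triads
\[
(N;M,\pa_2N)\to(Z;Y,\pa_2Z)\to V
\]
which is a BQ-equivalence on $\pa_2N$. Let $L^{\BQ}_k(V)$ be the bordism group. Then $L_{\BQ}(X\times I^k)=L^{\BQ}_k(X)$. For a connected oriented manifold $S$ with $\dim S+k\ge6$, the surgery obstruction gives
\begin{equation}\label{eq:wall}
L^{\BQ}_k(S)\cong L^h_{\dim S+k}(\Z[\pi_1S]);
\end{equation}
see \cite[Chapter 9]{Wa} and \cite[\S2.3]{AP}.

The set $N_{\BQ}(X)$ consists of the transverse degree one normal maps $f:M\to X$, modulo normal bordisms over $X\times I$. The set $S_{\BQ}(X)$ consists of the BQ-equivalences, modulo bordisms that are BQ-equivalences. For $\alpha\in L^{\BQ}_1(X)$ one has $\alpha\cdot f=f'$ when $\alpha$ is represented by a normal bordism from $f$ to $f'$. The constructions in Sections \ref{sec:classes}--\ref{sec:mapping} use neither the bundle data nor the restrictions placed in \cite{AP} on strata of dimension less than five.

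\subsection{L-theory}
We work with real linear stable $\infty$-categories $\cC$ with duality. Since $2$ is invertible, symmetric and quadratic L-theory agree. The homotopy groups of the spectrum $\bL(\cC)$ are the $4$-periodic cobordism groups $L_n(\cC)$ of Poincar\'e objects, which are Balmer's Witt groups. For a ring, or an additive category with involution, we use bounded complexes in the idempotent completion. We need the following standard facts \cite{Ra80,Ra92,Bal,CDH}.
\begin{enumerate}
\item[(L1)] If $\cC'\subseteq\cC$ is thick and closed under duality, then $\bL(\cC')\to\bL(\cC)\to\bL(\cC/\cC')$ is a fiber sequence.
\item[(L2)] The metabolic category of $\cC$, whose Poincar\'e objects are the null-cobordisms in $\cC$, has trivial L-spectrum. Hence a natural null-cobordism of a duality preserving functor gives a null-homotopy of the induced map.
\item[(L3)] Let $F$ be a duality preserving functor. An $n$-dimensional Poincar\'e object $a$, together with a null-cobordism $b$ of $Fa$, defines an element of $\pi_{n+1}$ of the cofiber of $\bL(F)$, with boundary $[a]$. If $a$ bounds $a'$, this element is the image of the union $[Fa'\cup -b]$.
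\end{enumerate}
We take (L3) as our sign convention.

\subsection{Witt groups of constructible complexes}
Let $\cC(V)$ be the category of bounded complexes of real sheaves on $V$ whose cohomology is locally constant of finite rank on each stratum. Verdier duality is a duality on $\cC(V)$ \cite[V]{Bo}. Put
\[
\bW(V)=\bL(\cC(V)),\qquad W_n(V)=\pi_n\bW(V).
\]
An $n$-dimensional Poincar\'e object, or \emph{self-dual complex}, is a complex $\cF$ with a nondegenerate symmetric pairing $\cF\otimes\cF\to\omega_V[-n]$. If $S\subseteq V$ is a closed union of strata, then restriction identifies $\cC(V)/\cC(S)$ with $\cC(V\setminus S)$. By (L1) there is a fiber sequence
\begin{equation}\label{eq:Wloc}
\bW(S)\to\bW(V)\to\bW(V\setminus S).
\end{equation}

On a space $Y$ with boundary, a self-dual complex $\cG$ is a self-dual complex on the interior, extended constantly along the collar. Let $j$ and $i$ be the inclusions of the interior and the boundary. The fiber $j_!j^*\cG$ of $\cG\to i_*i^*\cG$ is dual to $j_*j^*\cG=\cG$. Thus $\cG$ is a null-cobordism of the self-dual complex $i_*i^*\cG$.

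\begin{lemma}\label{lem:pullback}
If $u:Y\to V$ is oriented and transverse of relative dimension $k$, then $u^*$ preserves duality and raises dimension by $k$.
\end{lemma}

\begin{proof}
We may work on the interior. In a chart \eqref{eq:local}, let $p$ be the projection of the target to $cZ$. Every constructible complex is pulled back by $p$ \cite[2.7.8]{KS}. Both $p$ and $pu$ are projections with Euclidean fibers. For such a map, the two inverse images differ by the shifted orientation sheaf, and they are compatible with internal Hom \cite[3.1.13, 3.3.2]{KS}. Hence, on constructible complexes, $u^*$ commutes with internal Hom and the natural map $u^*\cF\otimes u^!\R\to u^!\cF$ is an isomorphism. The orientation identifies $u^!\R$ with $\R[k]$. Taking $\cF=\omega_V$ gives $u^*\omega_V[k]\cong\omega_Y$.
\end{proof}

\begin{lemma}\label{lem:homotopy}
Let $\psi:M\to Y$ be a BQ-equivalence, and let $\cG$ be a bounded complex on $Y$ whose cohomology is locally constant, of any rank, on each stratum. Then $\psi^*:H^*(Y;\cG)\to H^*(M;\psi^*\cG)$ is an isomorphism.
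\end{lemma}

\begin{proof}
If $h$ is a stratum preserving homotopy, then $h^*\cG$ is constant along the interval. So restriction to either end is an isomorphism on cohomology, and $h_0^*$ is an isomorphism if and only if $h_1^*$ is. Apply this to the two composites of $\psi$ with its homotopy inverse.
\end{proof}

\section{Bordisms and associated L-theory classes}\label{sec:classes}

\subsection{Assembly}
Let $P$ be a finite simplicial complex with a principal $\Gamma$-covering $P_\Gamma$. For a closed simplex $\tau$, the components of its preimage form a free transitive $\Gamma$-set $\pi_0\tau_\Gamma$. The functors $E\mapsto E\otimes\R[\pi_0\tau_\Gamma]$ are compatible with inclusions of faces. They define the assembly map
\[
A:\bH(P)=\colim_\tau\bL(\R)\simeq P_+\wedge\bL(\R)\longrightarrow\bL(\R[\Gamma]).
\]
Let $\bS(P)$ be its cofiber. The homotopy groups form Ranicki's algebraic surgery sequence over $\R$,
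\begin{equation}\label{eq:alg}
L_{n+1}(\R[\Gamma])\xrightarrow{\ e\ }\mathcal S_{n+1}(P)\xrightarrow{\ \pa\ }\mathcal H_n(P)\xrightarrow{\ A\ }L_n(\R[\Gamma]).
\end{equation}
It is a homotopy functor of the space $P$ with its covering.

Let $\cV$ be the local system of free rank one $\R[\Gamma]$-modules associated with the covering, with its canonical hermitian form. For a compact space $Y$ over $P$ and a complex $\cG$ on $Y$, write $\cA(Y;\cG)$ for the derived global sections of $\cG\otimes\cV$.

Let $\cD(P)$ be the category of bounded complexes on $P$, with finite-dimensional stalks, that are constructible for some subdivision. It is generated by complexes supported on simplices, over which $\cV$ is trivial. Hence Verdier duality shows that $\cA(P;-)$ is a duality preserving functor from $\cD(P)$ to perfect $\R[\Gamma]$-complexes.

The next statement is essentially due to Woolf \cite{Wo}.

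\begin{proposition}\label{prop:homology}
There is a natural equivalence $\bL(\cD(P))\simeq\bH(P)$ under which $\cA(P;-)$ induces $A$.
\end{proposition}

\begin{proof}
For a subcomplex $Q$, the quotient $\cD(P)/\cD(Q)$ is the category of complexes on $P\setminus Q$ whose extension by zero lies in $\cD(P)$. If $P=Q\cup Q'$, this quotient is therefore the same as $\cD(Q')/\cD(Q\cap Q')$. By (L1), the functor $\bL(\cD(-))$ satisfies Mayer--Vietoris. Induction on the number of simplices gives
\[
\colim_\tau\bL(\cD(\tau))\simeq\bL(\cD(P)).
\]
The pull-back of a self-dual complex to $P\times I$ is a cobordism between its copies at the two ends, so the L-groups are invariant under PL homotopy. Thus global sections give equivalences $\bL(\cD(\tau))\simeq\bL(\R)$, natural in $\tau$. On $\cD(\tau)$, the functor $\cA$ is global sections tensored with $\R[\pi_0\tau_\Gamma]$.
\end{proof}

\subsection{Slicings}
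Transverse maps need not be piecewise linear. To obtain objects of $\cD(P)$ we use a form of dual cell transversality.

Let $B$ be a compact polyhedron with a $\Gamma$-covering. Embed $B$ in $\R^N$ and let $P$ be the union of the closed cubes of the integer lattice that meet $B$, so that $B\subset\operatorname{int}P$. After dilating the embedding, there is a retraction $r:P\to B$ under which the images of the cubes are as small as we wish. We pull back the covering by $r$.

A map on a stratified space is \emph{controlled} if it is smooth on strata and constant along the fibers of the tubular retraction near each stratum. We count the strata of the boundary as strata, and require constancy along the collar near the boundary.

\begin{definition}
Let $Y$ be a compact stratified space and $u:Y\to B$ a continuous map. A \emph{slicing} of $u$ is a controlled map $h:Y\to\operatorname{int}P$, together with a homotopy to $u$ in $\operatorname{int}P$, with the following property. At each point $y$ of each stratum $S$, the covectors $d(h_i|_S)$ for which $\operatorname{dist}(h_i(y),\Z)\le\frac14$ are linearly independent.
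\end{definition}

Define $\chi:\R\to\R$ by $\chi(x)=2x$ on $[-\frac14,\frac14]$, $\chi(x)=\frac12$ on $[\frac14,\frac34]$, and $\chi(x+1)=\chi(x)+1$. Applied to each coordinate, $\chi$ preserves every lattice cube. A slicing thus gives a map $g=\chi\circ h:Y\to P$ with a homotopy to $u$.

\begin{lemma}\label{lem:slicing}
Slicings exist, and every slicing of $u|_{\pa Y}$ extends to a slicing of $u$. For any slicing, $g_*$ takes constructible complexes on $Y$ into $\cD(P)$.
\end{lemma}

\begin{proof}
Extend the given slicing as a product over a collar $\pa Y\times[0,3)$. By homotopy extension and a controlled partition of unity, it extends to a controlled map $h:Y\to\operatorname{int}P$ with a homotopy to $u$.

Let $\lambda\ge0$ be a controlled function that vanishes exactly on $\pa Y\times[0,2]$. By Sard's theorem, for almost every small $v\in\R^N$ the map $h+\lambda v$ is transverse on each stratum to all subspaces $\{x_i=a_i,\ i\in I\}$ with $a_i\in\Z$. Replace $h$ by this map. Tubular retractions are submersions on strata, so independence of differentials at a point persists in a neighborhood, on all strata. By compactness, the slicing condition holds with some $\varepsilon>0$ in place of $\frac14$.

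Choose a smooth path of diffeomorphisms $\varphi_t$ of $\R$ that fix $\Z$ pointwise and commute with integer translations, such that
\[
\varphi_0=\id,\qquad\varphi_t^{-1}[-\tfrac14,\tfrac14]\subseteq[-\tfrac14,\tfrac14],\qquad\varphi_1^{-1}[-\tfrac14,\tfrac14]\subseteq[-\varepsilon,\varepsilon].
\]
Compose the coordinates of $h$ with $\varphi_t$, where $t$ increases from $0$ to $1$ across $\pa Y\times[1,2]$ and equals $1$ farther inside. The result is a slicing. Existence follows by treating first $\pa Y$, whose boundary is empty.

The hyperplanes $x_i\in\Z+\frac12$ divide $\R^N$ into relatively open cells. Consider the cell on which $|x_i-a_i|<\frac12$ for $i\in I$ and $x_i=a_i+\frac12$ for $i\notin I$. Its preimage under $g$ is
\[
\{\,|h_i-a_i|<\tfrac14\ \ (i\in I),\quad a_i+\tfrac14\le h_i\le a_i+\tfrac34\ \ (i\notin I)\,\},
\]
and there $g$ is $(h_i)_{i\in I}$ up to an affine change of coordinates. By the slicing condition, this set is a stratified space with corners, and $g$ is a proper controlled submersion on all its strata and faces. By Thom's first isotopy lemma \cite{Ma,Ve}, $g$ is a stratified product over the cell, with compact fiber. Proper base change shows that $g_*\cG$ has constant cohomology of finite rank on the cell, for every constructible $\cG$.
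\end{proof}

The homotopy identifies $\cA(P;g_*\cG)$ with $\cA(Y;\cG)$. For closed $Y$, the functor $g_*$ followed by $r$ gives a homomorphism
\[
u_\#:W_n(Y)\to\mathcal H_n(B).
\]
By the extension statement, $u_\#$ is invariant under bordism of spaces with self-dual complexes. In particular it is independent of the slicing.

Two choices of $P$ are compared using the product of the two embeddings of $B$. The coordinate projections take slicings to slicings and commute with $\chi$. The two resulting retractions onto $B$ are close, and hence homotopic relative to $B$. So neither $u_\#$ nor the classes below depend on $P$. The same argument, applied to the graph of a map, shows that $u_\#$ is natural in $B$.

\subsection{Index classes and structure classes}
Take $B=X$. Let $u:Y\to V$ be oriented and transverse of relative dimension $k$, with $Y$ compact, and let $\cF\in\cC(V)$. Abbreviate $\cA(Y;u^*\cF)$ to $\cA(Y)$. If $\cF$ is self-dual of dimension $n$, then $\cA(Y)\to\cA(\pa Y)$ is a Poincar\'e pair of dimension $n+k$, by Lemmas \ref{lem:pullback} and \ref{lem:slicing}. Its pairing is composed of the cup product, the pairings on $\cF$ and $\cV$, and the trace
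\[
t_Y:C^*(Y,\pa Y;u^*\omega_V[k])\simeq C_*(Y;\R)\to\R .
\]

The complex $C_*(Y;\R)$ is connective. A map from it to $\R$ is therefore determined, up to a contractible choice, by its values on points of the open strata. In particular $t_M\circ\phi^*\simeq t_Y$ canonically whenever $\phi:M\to Y$ has degree one. By Lemma \ref{lem:homotopy}, a BQ-equivalence thus induces an isometry of Poincar\'e objects, or of Poincar\'e pairs, naturally in $\cF$.

For a cycle $c$, glue the pairs $\cA(M)$ and $-\cA(Y)$ along the isometry $\pa\phi^*$. The result is
\[
\cA(c)=\cA(M)\times_{\cA(\pa M)}\cA(Y),
\]
with trace $t_M-t_Y$. The functor $\cF\mapsto\cA(c)$ preserves duality and so induces
\[
c_*:\Sigma^k\bW(V)\to\bL(\R[\Gamma]).
\]
For $w\in W_n(V)$, put $\ind_w(c)=c_*(w)\in L_{n+k}(\R[\Gamma])$.

Next let $\psi:M\to Y$ be a BQ-equivalence of closed spaces, and let $u:Y\to X$ be oriented and transverse of relative dimension $k$. Choose slicings of $u\psi$ and $u$, and form the Poincar\'e object
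\[
a=(g_M)_*\psi^*u^*\cF\ \oplus\ -(g_Y)_*u^*\cF
\]
of $\cD(P)$. The graph of the isometry $\psi^*$ is a null-cobordism of its assembly. By (L3), Proposition \ref{prop:homology} and the retraction $r$, we obtain
\[
s_w(\psi)\in\mathcal S_{n+k+1}(X),\qquad\pa s_w(\psi)=(u\psi)_\#\psi^*u^*w-u_\#u^*w .
\]
The construction is natural in $\cF$, so it respects sums and null-cobordisms. It therefore depends only on $w=[\cF]$, and it is additive in $w$.

The second part of the next proposition plays the role of the delocalized Atiyah--Patodi--Singer theorem in \cite{AP}.

\begin{proposition}\label{prop:index}
(a) The homotopy class of $c_*$ depends only on the class of $c$ in $L^{\BQ}_k(V)$, and is additive in it. It vanishes if $\phi$ is a BQ-equivalence.

(b) For $V=X$, we have $e(\ind_w(c))=s_w(\pa\phi)$ in $\mathcal S_{n+k}(X)$.

(c) The class $s_w(\psi)$ is independent of the slicings.
\end{proposition}

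\begin{proof}
(a) Given a null-bordism of $c$, glue the Poincar\'e triads $\cA(N)$ and $-\cA(Z)$ along the isometry $\cA(\pa_2Z)\simeq\cA(\pa_2N)$. This gives a null-cobordism
\begin{equation}\label{eq:null}
\cA(N)\times_{\cA(\pa_2N)}\cA(Z)\longrightarrow\cA(c),
\end{equation}
natural in $\cF$, and (L2) applies. Disjoint unions go to direct sums. If $\phi$ is a BQ-equivalence, then $c\times I$ is a null-bordism of $c$.

(b) Choose any slicings on $\pa M$ and $\pa Y$, and extend them by Lemma \ref{lem:slicing}. The object $a$ defining $s_w(\pa\phi)$ then bounds the direct image $a'$ of the self-dual complexes on $M$ and $-Y$. The union of the assembly of $a'$ with the graph of $\pa\phi^*$ is $\cA(c)$. Now apply (L3).

(c) Apply (a) and (b) to $\psi\times\id_I$, with different slicings at the two ends.
\end{proof}

\section{From L-theory to K-theory}\label{sec:K}

\subsection{Signatures over $C^*$-algebras}
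For a unital complex $C^*$-algebra $D$ there are natural isomorphisms
\[
\sgn:L_n(D)\longrightarrow K_n(D);
\]
see \cite[Theorem 1.8]{Ro} and \cite[\S2.3]{LN}. Multiplication by $i$ identifies skew-hermitian with hermitian forms, so only the parity of $n$ matters. A nonsingular form splits as $E_+\ominus E_-$ with definite summands, and its signature is $[E_+]-[E_-]$. In a formation $(E_+\ominus E_-;F,G)$, the Lagrangians are the graphs of unitaries $v_F,v_G:E_+\to E_-$, and the signature is $[v_F^{-1}v_G]$. We also write $\sgn$ for the composite $L_n(\R[\Gamma])\to L_n(C^*_r\Gamma)\to K_n(C^*_r\Gamma)$.

Let $J\subset D$ be a closed ideal with an approximate unit of projections. Call a $D$-module \emph{small} if it vanishes modulo $J$, and let $\bL(J)$ be the L-spectrum of the category of small modules. This category is exhausted by the modules over the unital corners of $J$, so $\sgn:L_n(J)\cong K_n(J)$. Let $L_{n+1}(D,J)$ denote $\pi_{n+1}$ of the cofiber of $\bL(J)\to\bL(D)$. There are maps
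\[
q:L_{n+1}(D,J)\to L_{n+1}(D/J),\qquad\pa:L_{n+1}(D,J)\to L_n(J).
\]
Let $\delta$ be the boundary map in K-theory. The factor in the next lemma is familiar from \cite{HR05,WXY,LN}.

\begin{lemma}\label{lem:boundary}
We have $\delta\sgn q(x)=\kappa_n\sgn\pa x$, where $\kappa_n$ depends only on $n$ modulo $4$ and equals $\pm1$ for $n$ even and $\pm2$ for $n$ odd.
\end{lemma}

\begin{proof}
Both sides are homomorphisms that vanish on the image of $L_{n+1}(D)$. So it suffices, for each $y\in\ker(K_n(J)\to K_n(D))$, to check the formula on one element $x$ with $\sgn\pa x=\pm y$. All signs below are universal.

Let $n$ be even, and write $y=[E_+]-[E_-]$ with $E_\pm$ small. There is a unitary
\[
v:E_+\oplus D^r\to E_-\oplus D^r .
\]
The diagonal of $D^r$ gives a cobordism from $E_+\ominus E_-$ to $(E_+\oplus D^r)\ominus(E_-\oplus D^r)$, and the graph of $v$ is a Lagrangian of the latter form. These data define $x$. Modulo $J$ we obtain the formation whose Lagrangians are the diagonal and the graph of $\bar v$. Its signature is $\pm[\bar v]$, and $\delta[\bar v]=\pm y$.

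Let $n$ be odd, and write $y=\delta[p]$ for a projection $p\in M_r(D/J)$. Lift $2p-1$ to a self-adjoint contraction $h\in M_r(D)$, so that $y=\pm[\exp\pi i(h+1)]$. Since $h$ is invertible modulo $J$, it is split injective on the complement of a small summand of $D^r$. The complex $h:D^r\to D^r$ is therefore homotopy equivalent to a two-term complex of small modules. It is the algebraic boundary of the form $(D^r,h)$, so this form defines an element $x$ with
\[
\delta\sgn q(x)=\pm\delta([p]-[1-p])=\pm2y.
\]

To compute $\sgn\pa x$, consider any formation over $D$ whose Lagrangians are complementary modulo $J$. Then $z=v_F^{-1}v_G$ has $1-z$ invertible modulo $J$. Let $\varphi:S^1\to S^1$ be a map of degree one that equals $1$ outside a sufficiently small arc around $1$, and set
\[
\mu=[\varphi(z)]\in K_1(J).
\]
The choices of $\varphi$ and of the definite splitting vary in connected families, so $\mu$ depends only on the isomorphism class of the formation. It is additive, it vanishes when $F$ and $G$ are complementary, and it equals $\sgn$ on formations of small modules.

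Homotopy equivalent one-dimensional Poincar\'e complexes correspond to stably isomorphic formations \cite[I, \S2]{Ra80}. Hence $\sgn\pa x$ is the value of $\mu$ on the boundary formation of $(D^r,h)$. Its Lagrangians are the graphs of $0$ and $h$ in the hyperbolic form, so $z^{\pm1}=(1+ih)(1-ih)^{-1}$. Thus $\varphi(z)$ is obtained by applying to $h$ a based loop $[-1,1]\to S^1$ of degree $\pm1$. It follows that $\sgn\pa x=\pm y$.
\end{proof}

\subsection{$C^*$ and $D^*$ categories}
Let $P$ be a finite simplicial complex with a $\Gamma$-covering, where $\Gamma$ is countable. We use four additive categories with involution.

For a simplex $\tau$, the objects of $\mathsf D(\tau)$ are separable Hilbert spaces with a unital representation of the continuous functions on $\tau$. The morphisms are the bounded operators that intertwine the representations modulo compact operators. Let $\mathsf F(\tau)$ be the full subcategory of finite-dimensional objects.

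The objects of $\mathsf D(P_\Gamma)$ are the separable nondegenerate $\Gamma$-equivariant Hilbert space representations of $C_0(P_\Gamma)$. The morphisms are the norm limits of equivariant pseudolocal operators of finite propagation. Let $\mathsf F(P_\Gamma)$ consist of the locally finite-dimensional objects and the equivariant operators of finite propagation.

We recall some standard facts \cite[Chapters 5 and 12]{HR00}, \cite[\S1]{PS14}. In both $\mathsf D(\tau)$ and $\mathsf D(P_\Gamma)$, every object embeds isometrically in a fixed ample object of infinite multiplicity. The idempotent completion is therefore the category of modules over the endomorphism algebra of that object.

For $\mathsf D(P_\Gamma)$ this algebra is $D=D^*(P_\Gamma)^\Gamma$. It contains the ideal
\[
J=C^*(P_\Gamma)^\Gamma\cong C^*_r\Gamma\otimes\mathbb K,
\]
and $K_{n+1}(D/J)\cong K_n(P)$. For $\mathsf D(\tau)$ the algebra is the Paschke dual, whose K-theory is the reduced K-homology of $\tau$. This vanishes, so
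\begin{equation}\label{eq:flasque}
\bL(\mathsf D(\tau))\simeq0 .
\end{equation}

\begin{proposition}\label{prop:analytic}
There is a commutative diagram of abelian groups, natural in $P$,
\[
\begin{CD}
L_{n+1}(\R[\Gamma]) @>e>> \mathcal S_{n+1}(P) @>\pa>> \mathcal H_n(P) @>A>> L_n(\R[\Gamma])\\
@V{\sgn}VV @V{\rho}VV @V{\sigma}VV @VV{\kappa_n\sgn}V\\
K_{n+1}(C^*_r\Gamma) @>\iota>> K_{n+1}(D^*(P_\Gamma)^\Gamma) @>>> K_n(P) @>\delta>> K_n(C^*_r\Gamma).
\end{CD}
\]
The map $\sigma$ does not depend on the covering.
\end{proposition}

\begin{proof}
The covering is trivial over $\tau$, so objects and operators lift by tensoring with $\ell^2(\pi_0\tau_\Gamma)$. This gives a commutative diagram, compatible with inclusions of faces,
\[
\begin{CD}
\{\C\text{-modules}\} @<\simeq<< \mathsf F(\tau) @>>> \mathsf D(\tau)\\
@V{\otimes\,\C[\pi_0\tau_\Gamma]}VV @VVV @VVV\\
\{\text{free }\C[\Gamma]\text{-modules}\} @<\simeq<< \mathsf F(P_\Gamma) @>>> \mathsf D(P_\Gamma).
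\end{CD}
\]
The upper equivalence forgets the representation, and the lower one takes compactly supported vectors. The objects of $\mathsf F(P_\Gamma)$ give small $D$-modules, and the resulting map $L_*(\C[\Gamma])\to L_*(J)$ is the change of rings to $C^*_r\Gamma$.

Apply $\bL$, take the colimit over $\tau$ in the upper row, and precompose with complexification. We obtain a commutative square of spectra
\[
\begin{CD}
\bH(P) @>>> \colim_\tau\bL(\mathsf D(\tau))\\
@VAVV @VVV\\
\bL(\R[\Gamma]) @>>> \bL(D),
\end{CD}
\]
whose lower map factors through $\bL(J)$. The upper right corner is contractible by \eqref{eq:flasque}. So the lower map extends canonically over $\bS(P)$. Passing to cofibers gives a map of cofiber sequences
\[
\begin{CD}
\bL(\R[\Gamma]) @>>> \bS(P) @>>> \Sigma\bH(P)\\
@VVV @VVV @VVV\\
\bL(J) @>>> \bL(D) @>>> \bL(D)/\bL(J).
\end{CD}
\]
Define $\rho$ to be the middle map on homotopy groups, followed by $\sgn$. Define $\sigma$ to be the right-hand map, followed by $\sgn\circ\,q$. The first two squares commute by naturality of $\sgn$. The third commutes by Lemma \ref{lem:boundary}; a sign from rotating the cofiber sequence is absorbed in $\kappa_n$.

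All categories are functorial for simplicial maps, by pushing forward representations. Simplicial approximation and homotopy invariance of both rows give naturality for continuous maps.

Finally, $\sigma$ is assembled from the functors that send $\mathsf D(\tau)$, modulo compact operators, to $D/J$-modules. The isomorphism between $D/J$ and the corresponding algebra for the trivial group is given by lifting operators of small propagation. It intertwines these functors, so $\sigma$ is independent of the covering.
\end{proof}

\section{Mapping the Browder--Quinn sequence to analysis}\label{sec:mapping}

\subsection{The diagram}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a cycle $c$, a BQ-equivalence $f$ and a normal map $f'$, define
\[
\Ind_w(c)=\sgn\ind_w(c),\qquad\rho_w(f)=\rho(s_w(f)),\qquad\beta_w(f')=\sigma(f'_\#f'^*w-\id_\#w).
\]
All three are additive in $w$. The map $\Ind_w$ is a well-defined homomorphism by Proposition \ref{prop:index}(a), and $\beta_w$ is well defined by the bordism invariance of $f'_\#$.

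Let $c$ be a normal bordism over $X\times I$ from a BQ-equivalence $f_0$ to a BQ-equivalence $f_1$. Proposition \ref{prop:index}(b) gives
\begin{equation}\label{eq:first}
s_w(f_1)-s_w(f_0)=e(\ind_w(c)).
\end{equation}
If $c$ is itself a BQ-equivalence, the right side vanishes. So $\rho_w$ is well defined on $S_{\BQ}(X)$.

In general, \eqref{eq:first} and Proposition \ref{prop:analytic} give the first square. In \cite{AP} the action on $f_0:M\to X$ is written using a bordism with target $M\times I$. Composing with $f_0\times\id$ does not change $\ind_w$, since this map induces an isometry of pairs.

The second square follows from $\pa s_w(f)=f_\#f^*w-\id_\#w$. For the third, let $f':M\to X$ be a normal map. Then
\[
A(f'_\#f'^*w-\id_\#w)=[\cA(M)]-[\cA(X)]=\ind_w(\theta f'),
\]
and Proposition \ref{prop:analytic} applies once more.
\end{proof}

\subsection{The signature operator}
Let $[D_Y]\in K_n(Y)$ be the class of the signature operator of a closed oriented $n$-manifold, acting on even forms when $n$ is odd. Its higher indices equal $\sgn[\cA(Y;\R)]$ \cite[II]{HR05}, and we fix its sign by this formula.

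On a Cheeger space, a self-dual mezzoperversity defines a class $[D_Y]$ \cite{ALMP}. It also defines a self-dual complex extending the constant sheaf of the regular part, with the pairing given by the orientation \cite{Ban02,ABLMP}. Let $w_Y$ be the Witt class of this complex. For a manifold, $w_Y=[\R_Y]$.

\begin{proposition}\label{prop:operator}
Let $u:Y\to B$ be a map to a compact polyhedron. If $Y$ is a closed oriented $n$-manifold, then
\[
\sigma(u_\#w_Y)=\kappa_n\,u_*[D_Y]\quad\text{in }K_n(B).
\]
If $Y$ is a Cheeger space with a self-dual mezzoperversity, the same equality holds in $K_n(B)[\frac12]$.
\end{proposition}

\begin{proof}
We may assume $B$ is connected. For manifolds, both sides are natural homomorphisms on $\Omega^{SO}_n(B)$; for the right side see \cite{RW}. By \cite{Le}, there is a finite locally CAT(0) cubical complex $T$ with a homology isomorphism $T\to B$. This map is an isomorphism on bordism, so we may assume $B=T$.

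The group $\pi_1T$ is torsion-free and a-T-menable \cite{NR}, so $\delta:K_n(T)\to K_n(C^*_r\pi_1T)$ is an isomorphism \cite{HK}. By Proposition \ref{prop:analytic}, $\delta$ sends both sides to $\kappa_n\sgn[\cA(Y;\R)]$. This proves the first claim.

After inverting $2$, both sides are invariant under bordism of Cheeger spaces equipped with self-dual mezzoperversities; for the right side see \cite{ALMP} and \cite[\S4.1]{AP}. This bordism theory $\Omega^{\mathrm{Che}}_*$ is a homology theory. Its coefficient groups are detected by the signature and are generated by the powers of $t=[\CP^2]$ \cite{ALMP}. By Sullivan's theorem \cite{Su}, the source of
\[
\Omega^{SO}_*(B)\otimes_{\Omega^{SO}_*}\Z[\tfrac12][t^{\pm1}]\longrightarrow\Omega^{\mathrm{Che}}_*(B)[\tfrac12,t^{-1}]
\]
is also a homology theory. The map is an isomorphism for a point, and hence for every $B$.

Thus, for suitable $a$ and $b$, the union of $2^a$ copies of $Y\times(\CP^2)^b$ is bordant over $B$ to a manifold. Taking the product with $\CP^2$ changes neither side: on the right by the product formula, and on the left because the cohomology of $\CP^2$ is cobordant to the unit form. The first claim now gives the second.
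\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $w$ be a fundamental class. For a cycle $c$ over $U$, the functor $\cA(c)$ factors through $\cC(U)$, so $\ind_w(c)=\ind_{[U]}(c)$. This is the symmetrization of the surgery obstruction, with coefficients changed to $\R[\Gamma]$ \cite[II]{Ra80}. Hence the diagram of $w$ is normalized. Since the maps are additive in $w$, they extend $\Lambda$-linearly to lifts of $[U]$ in $W_m(X)\otimes\Lambda$.

On a Cheeger space, $w_X$ is a fundamental class. A transverse map $f:M\to X$ pulls its complex back to the complex of the induced mezzoperversity. By Proposition \ref{prop:operator},
\[
\beta_{w_X}(f)=\kappa_m(f_*[D_M]-[D_X])\quad\text{in }K_m(X)[\tfrac12].
\]
The expression in parentheses is the map $\beta$ of \cite[\S6.3]{AP}, up to the normalization of the operator in odd dimensions.
\end{proof}

\section{Duality for the Browder--Quinn L-groups}\label{sec:duality}

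In this section we use the classes of Section \ref{sec:classes} for the trivial covering. Let $G$ be $\Lambda$, $\Q$ or $\Q/\Lambda$. Let $W_n(V;G)$ denote the homotopy groups of $\bW(V)$ with coefficients in $G$, defined using a Moore spectrum. Since $L_0(\R)=\Z$ and $L_{-1}(\R)=0$, the maps $c_*$ of Proposition \ref{prop:index} give homomorphisms
\[
\Theta:W_{-k}(V;G)\longrightarrow\Hom(L^{\BQ}_k(V),G).
\]
We write $\langle c,w\rangle=\Theta(w)(c)$. For an integral class $w$ this is the signature of $\cA(c)$.

\subsection{A single stratum}

\begin{lemma}\label{lem:stratum}
Let $S$ be a connected orientable manifold with finite fundamental group $\pi$, and suppose $a=\dim S+k\ge6$. Then $\Theta$ is an isomorphism for $V=S$.
\end{lemma}

\begin{proof}
The standard t-structure on $\cC(S)$ is preserved by duality, up to a shift. If $a$ is odd, a truncation gives a Lagrangian of any self-dual complex of dimension $-k$, so $W_{-k}(S)=0$. If $a$ is even, surgery on a truncation reduces such a complex to its middle cohomology sheaf, and a Lagrangian induces a Lagrangian of that sheaf. So $W_{-k}(S)$ is the Witt group of invariant $(-1)^{a/2}$-symmetric forms on real representations of $\pi$. In both cases $W_{-k}(S)\cong L_a(\R[\pi])$.

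By \eqref{eq:wall} and \cite[Proposition 22.34]{Ra92}, change of rings gives
\[
L^{\BQ}_k(S)\otimes\Lambda\cong L_a(\R[\pi])\otimes\Lambda .
\]
For even $a$, the pairing sends forms on representations $E$ and $E'$ to the signature of the product form on $(E\otimes E')^\pi$, up to a universal sign.

If $a\equiv0\pmod4$, a basis of $L_a(\R[\pi])\otimes\Lambda$ is given by the irreducible real representations with positive definite forms. The pairing is diagonal, with entries $\pm1$, $\pm2$ or $\pm4$ according to the dimension of the endomorphism algebra.

If $a\equiv2\pmod4$, a basis is given by the irreducible representations of complex type, with the skew form defined by the complex structure. The pairing is diagonal, with entries $\pm2$.

So the groups $W_*(S)\otimes\Lambda$ are free of finite rank, and the pairing is perfect over $\Lambda$. The claim follows for each $G$.
\end{proof}

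\subsection{A long exact sequence}
Let $V\subseteq X$ be an open union of strata. Let $S$ be the union of its strata of lowest dimension, and put $V'=V\setminus S$.

For a cycle $c$ over $S$, pulling back the link bundle of $S$ gives a cycle $\tr c$ over $V'$. Pulling back the closed cone bundle gives a null-bordism $\hat c$ of $\tr c$ over $V$. There is an exact sequence
\begin{equation}\label{eq:Lloc}
L^{\BQ}_{k+1}(S)\xrightarrow{\tr}L^{\BQ}_k(V')\to L^{\BQ}_k(V)\to L^{\BQ}_k(S)\xrightarrow{\tr}L^{\BQ}_{k-1}(V'),
\end{equation}
whose third map is restriction; see \cite{BQ}, \cite[\S6]{We} and \cite[\S7.1]{AP}.

We recall the reason. Removing the tube around $S$ from a cycle or a null-bordism over $V$ leaves a bordism over $V'$ with the transfer as a boundary piece. Conversely, a null-bordism of $\tr c$ can be glued to $\hat c$. Finally, suppose a cycle has null-bordant restriction to $S$. Attaching the cone bundle over that null-bordism makes the cycle an equivalence on the tube, and the tube may then be removed.

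\begin{lemma}\label{lem:ladder}
Let $G=\Q$ or $\Q/\Lambda$. Then $\Theta$ maps the exact sequence
\[
W_{1-k}(V';G)\xrightarrow{\pa}W_{-k}(S;G)\to W_{-k}(V;G)\to W_{-k}(V';G)\xrightarrow{\pa}W_{-k-1}(S;G)
\]
to the exact sequence obtained by applying $\Hom(-,G)$ to \eqref{eq:Lloc}. The squares commute up to sign.
\end{lemma}

\begin{proof}
The dual sequence is exact because $G$ is divisible. For a complex supported on $S$, the object $\cA(c)$ is computed on the restriction of $c$ to $S$. For a cycle over $V'$, it depends only on the restriction of the complex to $V'$. This proves that the two middle squares commute.

Let $c$ be a cycle over $S$. By \eqref{eq:null}, the null-bordism $\hat c$ gives a duality preserving functor from $\cC(V)$ to the metabolic category of perfect real complexes,
\[
\cF\longmapsto\big(\cA(\hat c)\to\cA(\tr c)\big).
\]
Its boundary component factors through $\cC(V')$. On $\cC(S)$ it is $\cA(c)\to0$. We thus have a map from \eqref{eq:Wloc} to the metabolic fiber sequence. The connecting map of the latter is the equivalence that identifies a shift of the duality with a shift of the L-spectrum. Consequently
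\[
c_*\circ\pa\simeq\pm(\tr c)_*
\]
as maps of spectra. This gives the two outer squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
Let $G=\Q$ or $\Q/\Lambda$. We claim that $\Theta$ is an isomorphism for $(V,k)$ whenever every stratum of $V$ has dimension at least $6-k$. We use induction on the number of strata.

The strata of $V'$ have larger dimension than $S$, so the inductive hypothesis applies to both $(V',k)$ and $(V',k-1)$. Lemma \ref{lem:stratum} applies to $(S,k)$ and $(S,k+1)$. Lemma \ref{lem:ladder} and the five lemma prove the claim.

Now take $V=X$ and compare the exact sequences
\[
W_{-k}(X)\otimes\Lambda\to W_{-k}(X)\otimes\Q\to W_{-k}(X;\Q/\Lambda)
\]
and
\[
0\to\Hom(L^{\BQ}_k(X),\Lambda)\to\Hom(L^{\BQ}_k(X),\Q)\to\Hom(L^{\BQ}_k(X),\Q/\Lambda).
\]
The map $\Theta$ is an isomorphism on the last two terms. It is therefore onto on the first term, and its kernel there is the torsion subgroup.
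\end{proof}

\subsection{Necessity of the vanishing of $o(X)$}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
A lift of $[U]$ pulls back along $X\times N\to X$ to a lift of $[U\times N]$. So (i) implies (ii) by Corollary \ref{cor:main}, and (ii) implies (iii). Conversely, a lift of $[U\times S^j]$ pulls back along the transverse inclusion $X\to X\times S^j$ to a lift of $[U]$.

It therefore suffices to prove the following, and to apply it to $X$ or to $X\times S^j$. If all strata have dimension at least $6$, if $m+k\equiv0\pmod4$ for some $k\in\{0,1\}$, and if a normalized diagram over $\Lambda$ exists, then $[U]$ lifts to $W_m(X)\otimes\Lambda$.

Since $\Gamma$ is amenable, the trivial representation induces a map $K_0(C^*_r\Gamma)\to\Z$. Compose it with the vertical map on $L^{\BQ}_k(X)$ and divide by a unit of $\Lambda$. We obtain a homomorphism
\[
\ell:L^{\BQ}_k(X)\to\Lambda
\]
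that restricts to $\langle-,[U]\rangle$ on $L^{\BQ}_k(U)$. We identify $W_m$ with $W_{-k}$ by periodicity.

Suppose that all strata have finite fundamental groups. By Theorem \ref{thm:duality}, $\ell=\langle-,w\rangle$ for some $w\in W_m(X)\otimes\Lambda$. Then $w|_U-[U]$ pairs trivially with $L^{\BQ}_k(U)$, and so it vanishes by Lemma \ref{lem:stratum}.

Suppose instead that $\Lambda=\Q$. Starting from $U$, we add the singular strata in order of decreasing dimension. Assume that $w'\in W_m(V')\otimes\Q$ extends $[U]$ and represents $\ell$ on $L^{\BQ}_k(V')$. For $c\in L^{\BQ}_{k+1}(S)$, Lemma \ref{lem:ladder} gives
\[
\langle c,\pa w'\rangle=\pm\ell(\tr c)=0,
\]
because $\tr c$ bounds over $X$. By Lemma \ref{lem:stratum}, $\pa w'=0$, so $w'$ extends to a class $w$ on $V$.

The difference $\ell-\langle-,w\rangle$ vanishes on $L^{\BQ}_k(V')$. It is therefore induced by a functional on $L^{\BQ}_k(S)$, which by Lemma \ref{lem:stratum} is represented by a class in $W_m(S)\otimes\Q$. Adding this class to $w$ completes the inductive step.
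\end{proof}

\section{Further considerations}\label{sec:further}

\subsection{Suspensions}
Let $Z$ be a closed connected oriented pseudomanifold of dimension $4d$, with regular part $U_Z$, and let $X$ be its suspension. The complement of the two poles is $Z\times\R$, and $W_{4d+1}(Z\times\R)\cong W_{4d}(Z)$. At each pole, the boundary map of \eqref{eq:Wloc} sends a class on $Z$ to its signature, up to sign. Hence $r\cdot o(X)=0$ if and only if $r[U_Z]$ extends to a class of signature zero in $W_{4d}(Z)$.

\emph{A space with no normalized diagram.} For $Z=\CP^2$, the class $o(X)$ has infinite order. By Theorem \ref{thm:criterion}, $X\times S^7$ has no normalized diagram, even over $\Q$. So the Cheeger condition cannot simply be deleted from the theorem of \cite{AP}.

\emph{A space that is not a Cheeger space and has a diagram.} Let $Z$ be the weighted projective plane $\mathbb P(1,1,2)$. It is a rational homology manifold of signature $1$ with one singular point $z$. Its middle intersection homology has rank one and so has no Lagrangian subspace. Hence neither $X$ nor any product $X\times N$ is a Cheeger space. However,
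\[
[\R_Z]-[\R_z[-2]]
\]
extends $[U_Z]$ and has signature zero. So $o(X)=0$, and every $X\times N$ has a normalized diagram with integer coefficients.

\emph{A space whose diagram requires an odd denominator.} Let $p$ be an odd prime. Embed $F=\#^p\CP^2$ in a ball in $Z=\CP^4$, and take $F$ as the singular stratum of $Z$. The group $W_8(F)\cong\Z$ is generated by a class of signature $p$. The extensions of $r[U_Z]$ therefore have exactly the signatures $r+p\Z$, and $o(X)$ has order $p$. All strata of $X$ are simply connected, as is $X$. So $X\times S^7$ has a normalized diagram over $\Z[\frac1{2p}]$ and none over $\Z[\frac12]$.

\subsection{Infinite fundamental groups}
The finiteness assumption on the singular strata in Theorem \ref{thm:criterion} cannot be removed. Let $X$ be the mapping torus of the suspension of $T^2$, under the rotation of $T^2$ through a right angle. On each of the two singular circles, $o(X)$ is the class of the symplectic local system $H^1(T^2;\R)$. This system is irreducible of complex type, so $o(X)$ has infinite order.

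Put $X'=X\times S^8$, so that $\pi_1X'=\Z$. By \eqref{eq:Lloc}, the kernel of $L^{\BQ}_k(U\times S^8)\to L^{\BQ}_k(X')$ consists of transfers from the singular strata. On these, the higher signature factors through homomorphisms
\[
L_a(\Z[\Z])\to L_{a+2}(\R[\Z]).
\]
Rationally, the L-groups of both rings vanish outside degrees $0$ and $1$ modulo $4$, so these homomorphisms are rationally zero. Hence the higher signature extends rationally over $L^{\BQ}_k(X')$ for $k=0,1$.

The map $K_*(X')\to K_*(C^*_r\Z)$ is onto, so $\iota=0$. Take $\rho=0$, and let $\beta$ be the lift of the extended signature of $\theta(f)$ through a linear section of this map. The result is a normalized diagram over $\Q$. Thus (iii) holds for $X$ while (i) fails.

\subsection{The choice of fundamental class}

\begin{remark}
We have kept $w$ in the notation even for Cheeger spaces, for the following reason. Let $X$ be obtained from $\CP^2$ by collapsing the line at infinity to an arc, using $[z_1:z_2:0]\mapsto|z_1|^2/(|z_1|^2+|z_2|^2)$. Let $f:\CP^2\to X$ be the quotient map.

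The complex $f_*\R$ is self-dual and has signature $1$. Its stalks lie in degrees $0$ and $1$ along the open arc, which has codimension $3$, and in degree $0$ elsewhere. So it satisfies the axioms of \cite{Ban02}. The map $z_2\mapsto\bar z_2$ on $\C^2$ extends to an orientation reversing automorphism of $X$, and this produces a second such complex, of signature $-1$.

This example is incompatible with the statements of independence from the mezzoperversity in \cite{Ban06,ALMP,AP}. We have not used those statements. In Proposition \ref{prop:operator}, the mezzoperversity is part of the data of a bordism class.
\end{remark}

\end{document}
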